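# A short proof that commutators are not proper powers in torsion-free small-cancellation groups

Claude

*Autonomous unpublished manuscript*

*MSC: 20F06, 20F12, 20F67*

**Abstract.** We give a short proof of the Frenkel–Klyachko theorem on commutators and powers in torsion-free $C'(\lambda)$-groups. The proof compares lengths in a Wicks form and works for $\lambda\le10^{-5}$.

## 0. Introduction

In a free group, the equation $[a,b]=w^n$ with $n\ge2$ forces $w=1$ [Sch59]. Its solutions in free products are described in [CER94]; for products of several commutators, see [DH91], [Ch18] and [IK18]. Frenkel and Klyachko [FK12] proved the following theorem for an unspecified small $\lambda$.

**Theorem.** *Let $G$ be a torsion-free group with a $C'(\lambda)$ presentation, where $\lambda\le10^{-5}$. If $w^n$ is a commutator in $G$ and $n\ge2$, then $w=1$.*

Here the set of relators consists of cyclically reduced words and contains all their inverses and cyclic permutations. The condition $C'(\lambda)$ says that a common prefix of distinct relators $r$ and $r'$ is shorter than $\lambda|r|$. The presentation may be infinite.

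The free case shows how our proof works. Let $w$ be a nonempty cyclically reduced word such that $w^n$ is a commutator. By [Wic62], the cyclic word $w^n$ is spelled $xyzx^{-1}y^{-1}z^{-1}$. In the periodic word $w^\infty=\dots www\dots$, occurrences of a nonempty word and of its inverse can neither overlap nor touch. So each of $x,y,z$ is shorter than $|w|/2$, whence $n<3$. If $n=2$, then $x^{-1}$ starts exactly one period after $x$. Thus $x=x^{-1}$ and $x$ is empty, as are $y$ and $z$.

In a small-cancellation group the same count holds up to a small error, and it excludes every $n$ except $3$. This exception is to be expected, since $(ab)^3$ is a commutator whenever $a^3=b^3=1$. One rigidity lemma does two jobs: it justifies the count, and it produces an element of order three when $n=3$.

Sections 1 and 2 are a shortened version of the geometric part of [FK12]. The lemma about powers, the use of the weight test, and the idea of replacing cells by trees come from that paper. So does the idea of identifying two cells by a long segment read at the same place of $w$. Our Sections 3–6 replace its main argument. We do not need the car-crash lemma [Kl93], the case analysis of collisions, the changes of schedule, or the hierarchy of eight small parameters. Nor do we need the results of [Sch80] and [Gu89], which are quoted there for $n=2$.

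In hyperbolic groups, long oppositely directed overlaps of axes are used in [CF10], and approximate Wicks forms are obtained in [DF15]. The constants in those papers depend on the group, whereas we need errors that are small compared with $|w|$.

## 1. A diagram on a torus with one hole

We may take $\lambda=10^{-5}$. Apart from van Kampen diagrams, we use two standard facts about $G$.

**(A)** *No nonempty proper subword of a relator is trivial in $G$.* This follows from Greendlinger's lemma [LS77, Chapter V]. As $G$ is torsion-free, it implies that no relator is a proper power.

**(B)** *If $w\ne1$ and $w^i$ is conjugate to $w^j$, then $i=j$.* This holds in torsion-free hyperbolic groups (see [CF10, Example 2.2 and Remark 3.2]). It carries over to $G$, because a conjugacy follows from finitely many relators, and these define a torsion-free hyperbolic group by Dehn's algorithm and the torsion theorem [LS77, Chapter V].

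We regard the Cayley graph as a metric space with unit edges, on which $G$ acts freely. By (A), a closed path labelled by a relator is simple. We call its image a *relator cycle*.

**(C)** *Distinct relator cycles $C$ and $C'$ have no common path of length $\lambda\min(|C|,|C'|)$. If $gC=C$, then $g=1$.* The first assertion is the condition $C'(\lambda)$. For the second, $g$ preserves a finite set of vertices and so has finite order.

From now on, suppose that $w\ne1$ and that $w^n$ is a commutator, where $n\ge2$. After conjugating, we may assume that $w$ is a shortest word representing an element of its conjugacy class. Put $L=|w|$. Then $w^\infty$ is reduced, and its subwords of length at most $L$ are geodesic.

**Lemma about powers.** *A common subword $v$ of $w^\infty$ and a relator $r$ satisfies $|v|<L+\lambda|r|$ and $|v|<(\frac12+\lambda)|r|$.*

*Proof.* Write $v=v_1v_2$ with $|v_1|=\min(|v|,L)$. The word $v_1$ is geodesic, so $|v_1|\le|r|/2$. If $v_2$ is nonempty, then by periodicity it is also a prefix of $v$. Hence it begins two cyclic permutations of $r$, which are distinct because $r$ is not a proper power. So $|v_2|<\lambda|r|$. ∎

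Since $w^n$ is a commutator, it is the boundary label of a van Kampen diagram on a torus with one hole (see [Sch80] or [Ols89] for diagrams on surfaces). Choose such a diagram with the fewest cells; then no two cells cancel. The diagram does not degenerate, since an essential simple closed curve with trivial label would give $w^n=1$. We thus have a graph on the torus whose complement consists of discs: the *hole*, labelled $w^n$, and the *cells*, labelled by relators. We write $|\Pi|$ for the perimeter of a cell $\Pi$.

All these labels are cyclically reduced, so no vertex has degree one. Suppress the vertices of degree two and call the resulting edges *arcs*. There are three kinds:

- a *bare arc* has the hole on both sides;
- a *side* of a cell $\Pi$ separates $\Pi$ from the hole, and is shorter than $(\frac12+\lambda)|\Pi|$ by the lemma about powers;
- an *inner arc* has cells on both sides, and is shorter than $\lambda|\Pi|$ for each adjacent cell $\Pi$.

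The last bound also holds when a cell is adjacent to itself, because no relator is a cyclic permutation of its inverse.

**Lemma about cells.** *Each cell has two, three or four sides. Its boundary contains at most eight inner arcs, counted with multiplicity.*

*Proof.* We use the weight test [Ger87]. For any numbers $\nu$ assigned to the corners, Euler's formula for the torus gives
$$\sum_{\text{vertices}}\Bigl(2-\sum\nu\Bigr)+\sum_{\text{faces}}\Bigl(2-\sum(1-\nu)\Bigr)=0,$$
where the inner sums are over the corners of the given vertex or face. Put $\nu=1$ at the corners of the hole. At a corner of a cell, put $\nu=0$, $\frac12$ or $\frac23$ according as two, one or none of the arcs forming it are sides.

Then $\sum\nu\ge2$ at every vertex. This is clear if the hole has at least two corners there. If it has exactly one, the two neighbouring corners have weight $\frac12$. If it has none, there are at least three corners of weight $\frac23$.

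The hole contributes $2$ to the formula. A cell with $e$ sides and $j$ corners of weight $\frac23$ contributes $2-e-j/3$. Therefore
$$\sum_{\text{cells}}\,(e+j/3-2)\le2 .$$
Such a cell has at most $e+j$ inner arcs. If $e\le1$, these cover at least $\frac12-\lambda$ of its perimeter, so $j>12$ and its term in the last sum exceeds $2$. All other terms are nonnegative. Hence every cell has $e\ge2$ and $e+j/3\le4$, which gives $e\le4$ and $e+j\le8$. ∎

Let $M$ be the largest perimeter of a cell, or $0$ if there are no cells, and put
$$\varepsilon=\lambda M .$$
A cell of perimeter $M$ has a side of length at least $(1-8\lambda)M/4$. By the lemma about powers, this side is shorter than $L+\lambda M$. So $L>M/5$, that is,
$$L>20000\,\varepsilon. \tag{1}$$

## 2. Trees instead of cells

The sides of a cell $\Pi$ have total length greater than $(1-8\lambda)|\Pi|$. If one side is longer than all the others together, decrease its length to their sum. This takes off less than $10\lambda|\Pi|$, and less than half of that side. We call the resulting numbers the *corrected lengths* of the sides. Each of them is at most the sum of the others.

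There is a planar tree $T_\Pi$, with nonnegative edge lengths and no vertices of degree two, in which the distances between consecutive leaves are the corrected lengths.

- For two sides, take a single edge.
- For three sides, take a tripod.
- For four sides of corrected lengths $a,b,c,d$ in cyclic order, with $a+c\le b+d$, take an H-shaped tree. Its crossbar has length $m=(b+d-a-c)/2$ and divides each of the segments $a$ and $c$ in the ratio $(b-m):(d-m)$. Both terms of the ratio are nonnegative, and their sum is $a+c$.

The total length of $T_\Pi$ is half the sum of the corrected lengths, so it exceeds $(\frac12-9\lambda)|\Pi|$. Since $T_\Pi$ has at most five edges,
$$T_\Pi\text{ has an edge longer than }|\Pi|/11. \tag{2}$$

Orient the sides along the hole boundary. Draw each $T_\Pi$ inside $\Pi$, with its leaves at the initial vertices of the sides, and then erase all sides. Call the resulting graph $\Theta$. Bare arcs keep their lengths in $\Theta$, and inner arcs are given length zero.

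**Lemma about the Wicks form.** *The graph $\Theta$ has one face. Its boundary reads $xyzx^{-1}y^{-1}z^{-1}$, where $x,y,z$ are the maximal paths of $\Theta$ with no interior branch points (one of them may be empty).*

*Proof.* The tree $T_\Pi$ cuts $\Pi$ into discs, each bordering exactly one side. Erasing the sides merges these discs with the hole into a single disc.

Consider an old vertex of degree $k\ge3$. Equally many sides enter and leave it, and each leaving side is replaced by an edge of a tree. So its new degree is at least $k/2>1$. Thus $\Theta$ has no vertices of degree one. By Euler's formula, such a one-face graph on the torus is a figure eight or a theta graph, with the stated boundary. ∎

The boundary of this face is obtained from the hole boundary by a homotopy inside the cells. Each side is replaced by a path through the tree, of the corrected length, followed by some inner arcs of length zero. Map each side affinely onto its path through the tree. This divides the hole boundary into six consecutive segments
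$$X,\ Y,\ Z,\ X',\ Y',\ Z',$$
possibly degenerate, which correspond to $x,y,z,x^{-1},y^{-1},z^{-1}$. Their total length is $nL$. We choose the notation so that $X$ is the longest of the six.

## 3. Strips and their rigidity

Parametrise the hole boundary by length, starting at the beginning of $X$. Let $\ell(t)$, $t\in\mathbb R$, be the path in the Cayley graph that is labelled $w^\infty$, passes through the powers of $w$, and is parametrised accordingly. Thus $\ell(t+L)=w\ell(t)$.

Let $\Delta$ be the torus without the hole. The labelling maps the universal cover of $\Delta$ to the Cayley complex, equivariantly with respect to a homomorphism $\pi_1(\Delta)\to G$. We call the lifts of the hole boundary *lines*, and we allow the parameter on a line to be shifted by any multiple of $L$. Once the parameter is chosen, the line is mapped to $h\ell$ for a unique $h\in G$. A different choice multiplies $h$ on the right by a power of $w$.

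Let $p$ be one of $x^{\pm1},y^{\pm1},z^{\pm1}$, and fix a lift of $p$. One line, mapped to $h\ell$, runs along it while the parameter ranges over an interval $I$. Another line, mapped to $h'\ell$, runs along it in the opposite direction over an interval $J$. Matching the points that have the same image in $p$ (edges of length zero being collapsed) gives a decreasing homeomorphism $\sigma\colon I\to J$. We call the pair
$$(\sigma,g),\qquad g=h^{-1}h',$$
a *strip*. Note that $(\sigma^{-1},g^{-1})$ is a strip too.

The edges of $p$ of positive length divide $I$ into closed intervals, which we call *blocks*. A block is *bare* if it comes from a bare arc, and is a *cell block* if it comes from a tree $T_\Pi$. Strips have the following properties.

**(S1)** Both $\sigma$ and $\sigma^{-1}$ are $2$-Lipschitz. On each block, $t+\sigma(t)$ varies by at most $10\varepsilon$.

**(S2)** On a bare block, $g\ell(\sigma(t))=\ell(t)$. For a cell block $B$, the paths $\ell(B)$ and $g\ell(\sigma(B))$ lie on one relator cycle $C$ with $|C|\le M$, *the cycle of* $B$. Moreover, either $|B|>|C|/3$ or $B$ contains an endpoint of $I$.

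**(S3)** If $t$ is a common endpoint of two blocks, then $\ell(t)$ and $g\ell(\sigma(t))$ are vertices at distance at most $8\varepsilon$.

Property (S1) follows from the bounds on the corrections. In (S2), the cycle $C$ is the boundary of the lifted cell $\Pi$. If $\Pi$ has two sides, then $T_\Pi$ is a single edge longer than $|\Pi|/3$. Otherwise every edge of $T_\Pi$ has a branch point as an end, so it can only be the first or last edge of $p$.

For (S3), consider a block ending at $t$. If it is bare, the two points coincide. Otherwise the corresponding end of its edge is interior to $p$, so it is a leaf of $T_\Pi$. The two points are then ends of consecutive sides of $\Pi$, and at most eight inner arcs lie between them.

**Lemma about nontriviality.** *Every strip $(\sigma,g)$ has $g\ne1$.*

*Proof.* By symmetry, let $p=x$. Base $\pi_1(\Delta)$ at the beginning of the chosen lift of $x$, and normalise the map to the Cayley complex so that $h=1$. Consider the loops
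$$u=xyzx^{-1},\qquad v=zy .$$
They are conjugate, since $u=(xy)v(xy)^{-1}$. The loop $uv^{-1}$ is the boundary, so it equals $w^n$ in $G$.

The deck transformation $u^{-1}$ takes the first line of the strip to the second, so $g\in u^{-1}\langle w\rangle$. If $g=1$, then in $G$ we have $u=w^i$ and $v=w^{i-n}$ for some $i$. This contradicts (B). ∎

**Lemma about rigidity.** *Let $(\sigma,g)$ and $(\sigma',g')$ be strips. Let $K$ be an interval contained both in the domain of $\sigma'$ and in a cell block of $\sigma$ with cycle $C$. If*
$$|\sigma(K)\cap\sigma'(K)|\ge5\lambda|C|,$$
*then $g=g'$.*

*Proof.* Suppose that $K$ meets a cell block $B'$ of $\sigma'$ whose cycle $C'$ differs from $C$. The path $\ell(B'\cap K)$ lies on both cycles, so $|B'\cap K|<\lambda\min(|C|,|C'|)$ by (C). By (S2), the block $B'$ cannot lie in the interior of $K$. Hence $B'\cap K$ is an end segment of $K$ shorter than $\lambda|C|$.

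Remove a segment of length $\lambda|C|$ from each end of $K$, and call the rest $K_0$. Every block of $\sigma'$ that meets $K_0$ is bare or has cycle $C$. In both cases (S2) gives
$$g'\ell(\sigma'(K_0))\subset C .$$
We also have $g\ell(\sigma(K))\subset C$. By (S1), the interval $\sigma(K)\cap\sigma'(K_0)$ has length at least $5\lambda|C|-4\lambda|C|=\lambda|C|$. Its image under $\ell$ lies on both $g^{-1}C$ and $g'^{-1}C$. By (C), these cycles coincide and $g=g'$. ∎

## 4. How long can a strip be?

**Lemma about reflections.** *If $(\sigma,g)$ is a strip and $\sigma(c)\equiv c\pmod L$, then $c$ is within $20\varepsilon$ of an endpoint of $I$.*

*Proof.* Suppose not. Shifting the parameter on the second line, we may assume that $\sigma(c)=c$. If $c$ lies in a bare block, then $g$ fixes $\ell(c)$, so $g=1$. This is impossible.

So $c$ lies in a cell block, with cycle $C$, say. By (S2), this block contains an interval $K$ of length $10\lambda|C|\le10\varepsilon$ having $c$ as an endpoint. By (S1), $K$ also lies in $J$, and both $\sigma(K)$ and $\sigma^{-1}(K)$ contain the interval of length $5\lambda|C|$ adjacent to $c$ on the other side.

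The lemma about rigidity, applied to $(\sigma,g)$ and $(\sigma^{-1},g^{-1})$, gives $g=g^{-1}$. Since $G$ is torsion-free, we again get $g=1$, a contradiction. ∎

**Lemma about lengths.** *For every strip, $|I|+|J|\le L+120\varepsilon$, and $t+\sigma(t)$ varies by at most $40\varepsilon$ on $I$. In particular, $|I|$ and $|J|$ differ by at most $40\varepsilon$.*

*Proof.* The continuous function $t-\sigma(t)$ increases by $|I|+|J|$ along $I$. On each of the two end segments of length $20\varepsilon$, it increases by at most $60\varepsilon$. Between these segments it avoids the multiples of $L$, by the previous lemma, and so it increases by at most $L$. This proves the first assertion.

By (S1) and (1), both $|I|$ and $|J|$ are at most $\frac23(L+120\varepsilon)<L$. Hence $\ell$ is geodesic on $I$ and on $J$. If $s<t$ are two points at which blocks meet, then (S3) and the triangle inequality show that $t-s$ and $\sigma(s)-\sigma(t)$ differ by at most $16\varepsilon$. By (S1), the first and last blocks add at most $10\varepsilon$ each. ∎

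## 5. The proof of the theorem for $n\ne3$

Summing over the strips along $x$, $y$ and $z$, and using (1), we get
$$nL\le3(L+120\varepsilon)<4L .$$
So $n\le3$.

Let $n=2$, and put $m=|X|\ge L/3$. By the lemma about lengths, $|X|+|Y|+|Z|$ is within $60\varepsilon$ of $L$. This sum is the parameter at which $X'$ begins. Shifting that parameter by $-L$, we get a strip along $x$ with $I=[0,m]$ and $|\sigma(m)|\le60\varepsilon$. Consequently
$$|t+\sigma(t)-m|\le100\varepsilon\qquad\text{for all }t\in I .$$
Since $m>6000\varepsilon$, the function $t-\sigma(t)$ changes sign on $I$. So $\sigma$ has a fixed point, and this point is within $50\varepsilon$ of $m/2$. This contradicts the lemma about reflections.

## 6. The proof of the theorem for $n=3$

The sums $|X|+|X'|$, $|Y|+|Y'|$ and $|Z|+|Z'|$ add up to $3L$, and each is at most $L+120\varepsilon$. So each is at least $L-240\varepsilon$. By the lemma about lengths, each of the six segments therefore has length within $140\varepsilon$ of $L/2$. Counting from $0$ in the nearer direction, we see that the six segments begin within $420\varepsilon$ of
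$$0,\quad \tfrac12L,\quad L,\quad \tfrac32L,\quad 2L,\quad \tfrac52L .$$

In particular, $\Theta$ is a theta graph. The paths $x$, $z$ and $y^{-1}$ start at one of its branch points, and the boundary passes this point at parameters close to $0$, $L$ and $2L$.

Fix a lift of this branch point. Three lines pass it. Parametrise each so that it does so at a parameter within $420\varepsilon$ of $0$. Let the lines be mapped to $h_1\ell,h_2\ell,h_3\ell$, numbered modulo $3$ so that line $i$ leaves along the path by which line $i+1$ arrives. We obtain three strips $(\sigma_i,g_i)$ with $g_i=h_i^{-1}h_{i+1}$, so that
$$g_1g_2g_3=1 .$$
Up to an error of $420\varepsilon$ at each endpoint, every $I_i$ is $[0,L/2]$ and every $J_i$ is $[-L/2,0]$. By the lemma about lengths,
$$|\sigma_i(t)+t|\le1000\varepsilon\qquad\text{for all }t\in I_i. \tag{3}$$

If there are no cells, then $\varepsilon=0$ and all blocks are bare. So $\sigma_1(0)=0$ and $g_1$ fixes $\ell(0)$, contrary to the lemma about nontriviality.

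Otherwise, apply (2) to a cell of perimeter $M$. One of the three strips, say the first, has a cell block longer than $M/11>9000\varepsilon$ whose cycle has length $M$. Remove $1000\varepsilon$ from each end of this block. What remains is an interval $K\subset I_1\cap I_2\cap I_3$ longer than $7000\varepsilon$. By (3), the three intervals $\sigma_i(K)$ have a common part longer than $5000\varepsilon>5\lambda M$.

The lemma about rigidity now gives $g_1=g_2=g_3$, and hence $g_1^3=1$. Since $G$ is torsion-free, $g_1=1$. This contradicts the lemma about nontriviality and proves the theorem. ∎

## References

[CF10] Calegari D., Fujiwara K. Stable commutator length in word-hyperbolic groups // Groups Geom. Dyn. 4 (2010), 59–90. See also arXiv:math/0611889.

[Ch18] Chen L. Spectral gap of scl in free products // Proc. Amer. Math. Soc. 146 (2018), 3143–3151. See also arXiv:1611.07936.

[CER94] Comerford L. P., Edmunds C. C., Rosenberger G. Commutators as powers in free products of groups // Proc. Amer. Math. Soc. 122 (1994), 47–52.

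[DF15] Duncan A., Fulthorp S. Orientable and non-orientable genus $n$ Wicks forms over hyperbolic groups // arXiv:1509.01308.

[DH91] Duncan A. J., Howie J. The genus problem for one-relator products of locally indicable groups // Math. Z. 208 (1991), 225–237.

[FK12] Frenkel E. V., Klyachko A. A. Commutators cannot be proper powers in metric small-cancellation torsion-free groups // arXiv:1210.7908.

[Ger87] Gersten S. M. Reducible diagrams and equations over groups // Essays in group theory. Springer, 1987, 15–73.

[Gu89] Gu Z.-B. Hyperbolic surfaces and quadratic equations in groups // Proc. Amer. Math. Soc. 107 (1989), 859–866.

[IK18] Ivanov S. V., Klyachko A. A. Quasiperiodic and mixed commutator factorizations in free products of groups // Bull. London Math. Soc. 50 (2018), 832–844.

[Kl93] Klyachko A. A. A funny property of a sphere and equations over groups // Comm. Algebra 21 (1993), 2555–2575.

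[LS77] Lyndon R. C., Schupp P. E. Combinatorial group theory. Springer, 1977.

[Ols89] Olshanskii A. Yu. Geometry of defining relations in groups. Moscow: Nauka, 1989.

[Sch59] Schützenberger M. P. Sur l'équation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre // C. R. Acad. Sci. Paris 248 (1959), 2435–2436.

[Sch80] Schupp P. E. Quadratic equations in groups, cancellation diagrams on compact surfaces, and automorphisms of surface groups // Word problems II. North-Holland, 1980.

[Wic62] Wicks M. J. Commutators in free products // J. London Math. Soc. 37 (1962), 433–444.
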